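\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assum-gamma}{Assumptions on $\Gamma$}
\newtheorem*{assum-L}{Assumptions on $L$}
\numberwithin{equation}{section}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\aver#1{\Xint-_{#1}}

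\title[Riesz transforms through harmonic approximation]{Riesz transforms through harmonic approximation: a short proof of a theorem of Bernicot and Frey}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J35, 42B20}
\keywords{Riesz transform, reverse H\"older inequality, harmonic functions}

\begin{document}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator on a doubling metric measure space with a gradient. Bernicot and Frey proved that an $L^p$ reverse H\"older inequality for gradients of harmonic functions, combined with an $L^p$ gradient bound for the semigroup and one of two auxiliary conditions, gives the $L^q$ boundedness of the Riesz transform for $2<q<p$. We give a short proof which uses only the spectral theorem and textbook real analysis. It needs neither the gradient bound nor the auxiliary conditions.
\end{abstract}

\maketitle

\section{Introduction}

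An $L^q$ bound for the Riesz transform says that the gradient of a function $u$ belongs to $L^q$ as soon as $L^{1/2}u$ does. For $q>2$, it can be read as a regularity statement for the equation $L^{1/2}u=f$. For local equations, such statements are commonly proved by comparing $u$, on each ball, with a harmonic function. In this note we show that the same comparison works for the non-local operator $L^{1/2}$. The result is a direct proof of the main theorem of Bernicot and Frey \cite{BF}, under fewer hypotheses.

We begin with the part of their framework that will be needed.

\subsection{Setting}\label{sec:setting}

Throughout, $(X,d)$ is a separable, locally compact metric space, and $\mu$ is a Borel measure for which each open ball $B(x,r)$ has finite and positive measure $V(x,r)$. We write $|E|$ for $\mu(E)$ and $\aver{E}$ for the mean over $E$. If $B=B(x,r)$, then $kB:=B(x,kr)$. The measure is doubling: for some $\nu>0$,
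\begin{equation}\label{VD}\tag{$V\!D_\nu$}
V(x,r)\lesssim (r/s)^\nu\, V(x,s),\qquad x\in X,\ 0<s\le r.
\end{equation}
The constants hidden in $\lesssim$ depend only on the exponents and on the constants in the hypotheses.

\begin{assum-gamma}
The operator $\Gamma$ is defined on a subspace $\calF$ of $L^2(X,\mu)$ and is sublinear, so that $|\Gamma(u\pm v)|\le|\Gamma u|+|\Gamma v|$. There is $\delta\in(0,1)$ such that the Faber-Krahn inequality
\begin{equation}\label{FK}\tag{$F\!K$}
\|\phi\|_2\lesssim r\|\Gamma\phi\|_2
\end{equation}
holds whenever $\phi\in\calF$ is supported in a ball of radius $r\le\delta\diam(X)$.
\end{assum-gamma}

\begin{assum-L}
The operator $L$ is non-negative and self-adjoint on $L^2(X,\mu)$, its form domain $\calD(L^{1/2})$ is contained in $\calF$, and
\begin{equation}\label{R2}\tag{$R_2$}
\|\Gamma u\|_2\lesssim\|L^{1/2}u\|_2,\qquad u\in\calD(L^{1/2}).
\end{equation}
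\end{assum-L}

In \cite{BF}, \eqref{R2} is written on the core $\calD(L)$ and is understood on the form domain, where harmonic functions live; see \cite[Section 2.3]{BF}. That paper also asks that $\Gamma$ be local, that $L$ be injective, and that $e^{-tL}$ and $\sqrt t\,\Gamma e^{-tL}$ satisfy Davies-Gaffney estimates. We do not use these assumptions. The only off-diagonal bound we need is \eqref{OD} below.

\subsection{Notation}

As in \cite{BF}, $p^L$ is the supremum of the exponents $q\in[2,\infty)$ for which there is $c>0$ with
\begin{equation}\label{OD}
\left(\aver{B_2}|e^{-t^2L}g|^q\,d\mu\right)^{1/q}\lesssim e^{-c\,d^2(B_1,B_2)/t^2}\left(\aver{B_1}|g|^2\,d\mu\right)^{1/2}
\end{equation}
for all $t>0$, all balls $B_1,B_2$ of radius $t$ and all $g\in L^2$ vanishing outside $B_1$. We assume $p^L>2$. By H\"older's inequality, \eqref{OD} holds for each $q\in[2,p^L)$.

A function $v\in\calD(L^{1/2})$ is \emph{harmonic} on a ball $B$ if $\langle L^{1/2}v,L^{1/2}\phi\rangle=0$ for all $\phi\in\calD(L^{1/2})$ supported in $B$. Three properties are under discussion. They are the boundedness of the Riesz transform $\Gamma L^{-1/2}$,
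\begin{equation}\label{Rq}\tag{$R_q$}
\|\Gamma u\|_q\lesssim\|L^{1/2}u\|_q,\qquad u\in\calD(L^{1/2}),
\end{equation}
the gradient bound for the semigroup,
\begin{equation}\label{Gp}\tag{$G_p$}
\sup_{t>0}\|\sqrt t\,\Gamma e^{-tL}\|_{p\to p}<\infty,
\end{equation}
and the reverse H\"older property: for all balls $B$ and all $v$ harmonic on $2B$,
\begin{equation}\label{RH}\tag{$RH_p$}
\left(\aver{B}|\Gamma v|^p\,d\mu\right)^{1/p}\lesssim\left(\aver{2B}|\Gamma v|^2\,d\mu\right)^{1/2}.
\end{equation}

\subsection{Main result and state of the art}

On a doubling manifold with an $L^2$ Poincar\'e inequality, Auscher, Coulhon, Duong and Hofmann \cite{ACDH} proved that \eqref{Gp} gives \eqref{Rq} for $2<q<p$. The link with \eqref{RH} was found by Shen \cite{Shen} for divergence form operators, and was carried over to such manifolds by Auscher and Coulhon \cite{AC}. Bernicot and Frey dispensed with the Poincar\'e inequality and with the conservation property $e^{-tL}1=1$.

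\begin{theorem*}[{\cite[Theorem 1.1]{BF}}]
In the setting of \cite{BF}, let $L$ be non-negative and self-adjoint. Suppose that either $p^L>\nu$, or
\begin{equation}\label{RR}
|\langle Lu,\phi\rangle|\lesssim\|\Gamma u\|_{L^2(B)}\|\Gamma\phi\|_{L^2(B)}
\end{equation}
for all balls $B$, all $u\in\calD(L)$ and all $\phi\in\calF$ supported in $B$. Then for $2<q<p<p^L$, the properties \eqref{Gp} and \eqref{RH} together imply \eqref{Rq}.
\end{theorem*}

We prove the following statement, which contains both cases of this theorem.

\begin{theorem}\label{thm:main}
Under the assumptions of Section \ref{sec:setting}, suppose that \eqref{RH} holds for some $p\in(2,\infty)$. Then \eqref{Rq} holds whenever $2<q<\min(p,p^L)$.
\end{theorem}

It also contains \cite[Theorem 3.14]{BF}, by which \eqref{RH} and $p^L>\nu$ give \eqref{Rq} for $q$ slightly larger than $2$.

In one important case it was already known that \eqref{Gp} is redundant. On non-compact Dirichlet spaces with a carr\'e du champ, Gaussian upper bounds and a local Poincar\'e inequality, Coulhon, Jiang, Koskela and Sikora \cite[Theorem 1.6]{CJKS} showed that \eqref{Gp} is equivalent to a weaker form of \eqref{RH}. For these spaces, Theorem \ref{thm:main} follows by combining their work with \cite{BF}. Their own result on Riesz transforms \cite[Theorem 1.9]{CJKS} assumes a Poincar\'e inequality and goes through \cite{ACDH}. On manifolds there are further criteria under other hypotheses. Jiang \cite{Jiang} assumes a Poincar\'e inequality on the ends, Chen, Duong, Li and Yan \cite{CDLY} a pointwise bound for the gradient of the semigroup, and He \cite{He} works with curvature conditions. For the abstract theorem, we know of no earlier proof other than the original one.

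That proof smooths $u$ by an operator $\varphi(r\sqrt L)$ with finite propagation speed, approximates the smoothed function by a harmonic one, smooths again, and appeals to the extrapolation theorem of \cite{ACDH}. It requires $L^2$-$L^q$ off-diagonal estimates for $\Gamma\varphi(r\sqrt L)$, which are derived from \eqref{Gp} through complex time bounds. The approximation error is estimated in two different ways, according to the auxiliary condition in force.

Our observation is that no smoothing is needed. The function $u$ is itself close in energy to a harmonic function on every ball, and the error is controlled by a single function $G$ with $\|G\|_q\lesssim\|L^{1/2}u\|_q$ (Proposition \ref{prop:approx}). A covering argument, given in full, then finishes the proof. Finite propagation speed, gradient estimates for the semigroup, the extrapolation theorem and the case distinction all disappear. We take for granted only the spectral theorem, Marcinkiewicz interpolation, and three basic facts on doubling spaces: the Vitali covering lemma, the maximal theorem and Lebesgue's differentiation theorem (see \cite[Chapters 1 and 2]{Hei}).

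The other ingredients are known. The harmonic function is constructed by the Dirichlet principle, as in \cite[Lemma 2.10]{BF} and \cite{BCF}. The passage from local $L^2$ approximation to $L^q$ bounds is the method of Caffarelli and Peral \cite{CP}, which was applied to Riesz transforms in \cite{Shen,AC}. We use it in the stopping time form of Acerbi and Mingione \cite{AM}. Lemma \ref{lem:S} is a semigroup version of the classical embedding $L^q\subset\dot B^0_{q,q}$ for $q\ge2$, with the usual proof by interpolation.

\section{Preliminaries}

From now on, $q\in(2,p^L)$ is fixed. Let $\calM$ be the Hardy-Littlewood maximal operator, and $\calM_2f:=(\calM|f|^2)^{1/2}$.

\subsection{Off-diagonal estimates}

We first put \eqref{OD} in a convenient form. With $c$ as in \eqref{OD}, let $a:=c/18$, and for $h\ge0$ set
\[
A_th(x):=\frac1{V(x,t)}\int_X e^{-a\,d^2(x,y)/t^2}h(y)\,d\mu(y).
\]
By \eqref{VD} we have $V(y,t)\lesssim(1+d(x,y)/t)^\nu V(x,t)$. Summing over dyadic annuli gives the standard bounds
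\begin{equation}\label{A1}
A_th\lesssim\calM h,\qquad \|A_th\|_1\lesssim\|h\|_1 .
\end{equation}
The first of them also holds with $a/2$ in place of $a$, whence
\begin{equation}\label{A2}
A_th(x)\lesssim e^{-ar^2/(2t^2)}\calM h(x)\qquad\text{if $h=0$ on $B(x,r)$.}
\end{equation}
Since $V(x,t)\lesssim V(y,t)$ when $d(x,y)<t$, Fubini's theorem shows that for every Borel set $E$,
\begin{equation}\label{Fub}
\int_E h\,d\mu\lesssim\int_{\{x:\,d(x,E)<t\}}\left(\aver{B(x,t)}h\,d\mu\right)d\mu(x).
\end{equation}

\begin{lemma}\label{lem:OD}
For $g\in L^2$, $x\in X$, $t>0$ and $k\in\{1,2,3\}$,
\[
\left(\aver{B(x,t)}|e^{-kt^2L}g|^q\,d\mu\right)^{2/q}\lesssim A_t(|g|^2)(x).
\]
\end{lemma}

\begin{proof}
Take a maximal $t$-separated set $(y_j)$ and a partition of $X$ into Borel sets $E_j\subset B(y_j,t)$. Put $\rho_j:=d(x,y_j)/t$. We apply \eqref{OD} to each $g\one_{E_j}$ and use $V(x,t)\lesssim(1+\rho_j)^\nu V(y_j,t)$ to get
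\[
\left(\aver{B(x,t)}|e^{-t^2L}g|^q\,d\mu\right)^{1/q}\lesssim V(x,t)^{-1/2}\sum_j e^{-c\rho_j^2/3}\|g\|_{L^2(E_j)}.
\]
By \eqref{VD}, at most $O(n^\nu)$ indices satisfy $\rho_j\le n$, so $\sum_je^{-c\rho_j^2/3}\lesssim1$. Moreover, $d^2(x,y)/t^2\le2\rho_j^2+2$ for $y\in E_j$. The Cauchy-Schwarz inequality now gives the case $k=1$, even with $3a=c/6$ in place of $a$. For $k=2,3$, replace $t$ by $\sqrt k\,t$ and use doubling.
\end{proof}

\subsection{A Littlewood-Paley inequality}

For $f\in L^2$, define
\[
Q_tf:=e^{-2t^2L}f-e^{-3t^2L}f,\qquad Sf:=\left(\int_0^\infty|Q_tf|^q\,\frac{dt}t\right)^{1/q}.
\]
Because the inner exponent is $q$ rather than $2$, the functional $S$ is easy to bound.

\begin{lemma}\label{lem:S}
For $f\in L^2\cap L^q$, we have $\|Sf\|_q\lesssim\|f\|_q$.
\end{lemma}

\begin{proof}
Equip $X\times(0,\infty)$ with the measure $d\mu\,dt/t$, and consider on $L^2$ the sublinear operator
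\[
Tf(x,t):=\left(\aver{B(x,t)}|Q_tf|^q\,d\mu\right)^{1/q}.
\]
Lemma \ref{lem:OD} with $k=2,3$ and \eqref{A1} give $\|Tf\|_\infty\lesssim\|f\|_\infty$ for $f\in L^2\cap L^\infty$. Next, $Q_t=e^{-t^2L}(e^{-t^2L}-e^{-2t^2L})$. So Lemma \ref{lem:OD} with $k=1$, \eqref{A1} and the spectral theorem give
\[
\|Tf\|_2^2\lesssim\int_0^\infty\|(e^{-t^2L}-e^{-2t^2L})f\|_2^2\,\frac{dt}t\lesssim\|f\|_2^2 .
\]
By Marcinkiewicz interpolation, $\|Tf\|_q\lesssim\|f\|_q$ for $f\in L^2\cap L^q$. Finally, $\|Sf\|_q\lesssim\|Tf\|_q$ by \eqref{Fub} with $E=X$.
\end{proof}

\section{Boundedness of Riesz transforms under $(RH_p)$ alone}

Fix $u\in\calD(L^{1/2})$ such that $f:=L^{1/2}u$ belongs to $L^q$; for other $u$ there is nothing to prove. Set
\[
G:=\calM_2f+Sf.
\]
Then $|f|\le G$ almost everywhere. By the maximal theorem and Lemma \ref{lem:S},
\begin{equation}\label{G}
\|G\|_q\lesssim\|f\|_q.
\end{equation}

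\subsection{Approximation by harmonic functions}

The next estimate is the heart of the proof.

\begin{proposition}\label{prop:approx}
For every ball $B$ of radius $r\le\delta\diam(X)$, there is $w\in\calD(L^{1/2})$ such that $u-w$ is harmonic on $B$ and
\[
\|\Gamma w\|_2\lesssim\|G\|_{L^2(3B)}.
\]
\end{proposition}

\begin{proof}
Let $\calH$ be the closure, in the graph norm of $L^{1/2}$, of the functions of $\calD(L^{1/2})$ supported in $B$. Every $\phi\in\calH$ vanishes outside $B$, and by \eqref{FK} and \eqref{R2} it satisfies
\begin{equation}\label{FKL}
\|\phi\|_2\lesssim r\|L^{1/2}\phi\|_2 .
\end{equation}
Hence $\calH$ is a Hilbert space for the norm $\|L^{1/2}\phi\|_2$, and there is $w\in\calH$ with
\[
\langle L^{1/2}w,L^{1/2}\phi\rangle=\langle f,L^{1/2}\phi\rangle,\qquad\phi\in\calH .
\]
Thus $u-w$ is harmonic on $B$, and $\|L^{1/2}w\|_2^2=\langle f,L^{1/2}w\rangle$.

We have $Q_t=\psi(tL^{1/2})$, where $\psi(s):=e^{-2s^2}-e^{-3s^2}\ge0$. By scaling, $\int_0^\infty\psi(ts)\,t^{-2}\,dt=\kappa s$ for $s\ge0$, with a constant $\kappa\in(0,\infty)$. The spectral theorem and Fubini's theorem therefore give, for every $g\in L^2$,
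\begin{equation}\label{spec}
\begin{split}
\int_0^\infty\langle Q_tg,w\rangle\,\frac{dt}{t^2}&=\kappa\langle g,L^{1/2}w\rangle,\\
\int_0^\infty|\langle Q_tg,w\rangle|\,\frac{dt}{t^2}&\le\kappa\|g\|_2\|L^{1/2}w\|_2 .
\end{split}
\end{equation}
With $f_0:=f\one_{3B}$ and $f_1:=f-f_0$, we obtain
\begin{align*}
\kappa\|L^{1/2}w\|_2^2&=\int_0^r\langle Q_tf_0,w\rangle\,\frac{dt}{t^2}+\int_0^r\langle Q_tf_1,w\rangle\,\frac{dt}{t^2}+\int_r^\infty\langle Q_tf,w\rangle\,\frac{dt}{t^2}\\
&=:J_1+J_2+J_3 .
\end{align*}
By \eqref{spec},
\[
|J_1|\le\kappa\|f\|_{L^2(3B)}\|L^{1/2}w\|_2 .
\]
If $x\in2B$, then $f_1=0$ on $B(x,r)$. So for $t<r$, it follows from \eqref{Fub}, Lemma \ref{lem:OD} (recall that $q>2$) and \eqref{A2} that
\[
\int_B|Q_tf_1|^2\,d\mu\lesssim\int_{2B}A_t(|f_1|^2)\,d\mu\lesssim e^{-ar^2/(2t^2)}\int_{2B}(\calM_2f)^2\,d\mu .
\]
Since $w$ vanishes outside $B$ and $\int_0^re^{-ar^2/(4t^2)}t^{-2}\,dt\lesssim r^{-1}$, this gives
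\[
|J_2|\lesssim r^{-1}\|\calM_2f\|_{L^2(2B)}\|w\|_2 .
\]
Lastly, H\"older's inequality for the measure $dt/t$ yields the pointwise bound $\int_r^\infty|Q_tf|\,t^{-2}\,dt\le r^{-1}Sf$, so that
\[
|J_3|\le r^{-1}\|Sf\|_{L^2(B)}\|w\|_2 .
\]
In view of \eqref{FKL}, each of the three terms is $\lesssim\|G\|_{L^2(3B)}\|L^{1/2}w\|_2$. Hence $\|L^{1/2}w\|_2\lesssim\|G\|_{L^2(3B)}$, and we conclude by \eqref{R2}.
\end{proof}

\begin{rem}
The term $J_3$ explains why the condition $p^L>\nu$ is not needed. If one bounds $Q_tf$ on $B$ by $\calM_2f$, one scale $t>r$ at a time, then the $L^2$-$L^s$ off-diagonal estimates cost a factor $(t/r)^{\nu/s}$. This is integrable against $t^{-2}\,dt$ only when $s>\nu$. The functional $S$ handles all scales at once, with no such loss.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

Assume \eqref{RH} with $p>q$. Let $F:=|\Gamma u|$, which lies in $L^2$ by \eqref{R2}. By \eqref{G}, it suffices to prove that $\|F\|_q\lesssim\|G\|_q$. For a parameter $K\ge1$, to be fixed in Step 3, put
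\[
H:=\max\big(F,\,K^{p/2-1}G\big).
\]
Constants that may depend on $K$ are written $C_K$; all others are independent of $K$.

\medskip
\noindent{\bf Step 1:} Stopping balls.

If $X$ is unbounded, set $\lambda_0:=0$. In this case doubling forces $|X|=\infty$. As $F\in L^2$ and $G\in L^q$, the mean of $H^2$ over $B(x,r)$ then tends to $0$ as $r\to\infty$, for each $x$.

If $X$ is bounded, let $\lambda_0^2$ be the supremum of the means of $H^2$ over balls of radius at least $\delta\diam(X)/6$. By doubling, $\lambda_0\lesssim|X|^{-1/2}\|H\|_2$. Since $\|F\|_2\lesssim\|f\|_2\le\|G\|_2$, we also have $\|H\|_2\le C_K|X|^{1/2-1/q}\|G\|_q$. So in both cases
\begin{equation}\label{low}
\lambda_0^{q-2}\|F\|_2^2\le C_K\|G\|_q^q .
\end{equation}

Let $\lambda>\lambda_0$. We call $B$ a \emph{stopping ball} if
\begin{equation}\label{stop}
\aver{18B}H^2\,d\mu\le\lambda^2<\aver{B}H^2\,d\mu .
\end{equation}
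Its radius is then less than $\delta\diam(X)/6$. Almost every $x$ with $F(x)>K\lambda$ is the centre of a stopping ball. Indeed, the set of integers $k$ for which the mean of $H^2$ over $B(x,18^k)$ exceeds $\lambda^2$ is non-empty by Lebesgue's differentiation theorem. It is bounded above by the choice of $\lambda_0$, and we take its largest element.

\medskip
\noindent{\bf Step 2:} A level set inequality.

Let $B$ be a stopping ball. By Proposition \ref{prop:approx} on $6B$, we can write $u=v+w$, where $v$ is harmonic on $6B$ and
\[
\|\Gamma w\|_2^2\lesssim\int_{18B}G^2\,d\mu\lesssim K^{2-p}\lambda^2|B| .
\]
Since $|\Gamma v|\le F+|\Gamma w|$, it follows from \eqref{RH} and \eqref{stop} that
\[
\left(\aver{3B}|\Gamma v|^p\,d\mu\right)^{1/p}\lesssim\left(\aver{6B}|\Gamma v|^2\,d\mu\right)^{1/2}\lesssim\lambda .
\]
At almost every point, $F\le2|\Gamma w|$ or $F\le2|\Gamma v|$. On the set $\{F>K\lambda\}$ we thus have $F^2\le4|\Gamma w|^2+2^p(K\lambda)^{2-p}|\Gamma v|^p$. Consequently,
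\begin{equation}\label{ball}
\int_{3B\cap\{F>K\lambda\}}F^2\,d\mu\lesssim K^{2-p}\lambda^2|B|\lesssim K^{2-p}\int_{B\cap\{H>\lambda/2\}}H^2\,d\mu .
\end{equation}
The last inequality holds because $\int_BH^2\,d\mu>\lambda^2|B|$, while the set $\{H\le\lambda/2\}$ contributes at most $\lambda^2|B|/4$ to this integral.

By separability, countably many stopping balls cover $\{F>K\lambda\}$ up to a null set. By Vitali's lemma, any finite family of them has a disjoint subfamily whose triples cover its union. We sum \eqref{ball} over this subfamily and let the finite family increase. This gives, for all $\lambda>\lambda_0$,
\begin{equation}\label{level}
\int_{\{F>K\lambda\}}F^2\,d\mu\lesssim K^{2-p}\int_{\{H>\lambda/2\}}H^2\,d\mu .
\end{equation}

\medskip
\noindent{\bf Step 3:} Integration in $\lambda$.

For $N>0$, the quantity
\[
I(N):=\int_XF^2\min(F,N)^{q-2}\,d\mu=(q-2)\int_0^N\lambda^{q-3}\int_{\{F>\lambda\}}F^2\,d\mu\,d\lambda
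\]
is finite, because $F\in L^2$. Integrate the left-hand side of \eqref{level} against $(q-2)\lambda^{q-3}\,d\lambda$ over $(0,N/K)$. We bound it by \eqref{level} for $\lambda>\lambda_0$, and by $\|F\|_2^2$ for $\lambda\le\lambda_0$. The result is
\[
K^{2-q}I(N)\lesssim K^{2-p}\int_XH^2\min(H,N)^{q-2}\,d\mu+\lambda_0^{q-2}\|F\|_2^2 .
\]
At each point $H$ equals either $F$ or $K^{p/2-1}G$, so the integral on the right is at most $I(N)+C_K\|G\|_q^q$. Using \eqref{low}, we arrive at
\[
I(N)\le CK^{q-p}I(N)+C_K\|G\|_q^q ,
\]
where $C$ does not depend on $K$. As $q<p$, we may fix $K$ with $CK^{q-p}\le1/2$. Then $I(N)\le2C_K\|G\|_q^q$ for every $N$. Letting $N\to\infty$ and using \eqref{G}, we conclude that
\[
\|\Gamma u\|_q\lesssim\|G\|_q\lesssim\|L^{1/2}u\|_q ,
\]
which is \eqref{Rq}. \qed

\end{document}
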